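\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\sgn}{sgn}

\title{Picard Approximation and the Complexity of Path-Dependent FBSDEs}
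\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the work needed to solve a decoupled path-dependent
forward-backward stochastic differential equation (FBSDE) with Lipschitz
coefficients to root mean square accuracy $\eps$. If the driver may depend on
the martingale integrand, the optimal cost is
$\exp(\Theta(\log^2(1/\eps)/\log\log(1/\eps)))$. Hence no randomized method
based on evaluations of the coefficients has an algebraic convergence rate on
this class. The lower bound already holds for one Brownian motion, the fixed
driver $|z|$, and smooth terminal functionals. If the driver does not depend on
the martingale integrand, the optimal cost is
$\eps^{-2}\exp(\Theta(\sqrt{\log(1/\eps)}))$. The Monte Carlo exponent $2$ is
then attained, with an unavoidable correction that exceeds every power of the
logarithm. Both upper bounds are achieved by explicit Monte Carlo versions of
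the Picard iteration. As an application, we show that path-dependent options
cannot be priced at polynomial cost in the Black--Scholes model once the
borrowing rate exceeds the lending rate.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Payoffs and dynamics in finance and stochastic control often depend on the
history of the state. For linear problems, this has little effect on the cost
of computation. The expectation of a Lipschitz functional of a diffusion can be
computed to accuracy $\eps$ at cost $\eps^{-2}$, up to logarithms, whether or
not the functional depends on the whole path. It is natural to ask whether
nonlinear problems behave in the same way.

A basic example is the BSDE
\begin{equation}\label{eq:abs}
 Y(t)=g(W)+\int_t^1\kappa|Z(s)|\,ds-\int_t^1Z(s)\,dW(s),\qquad 0\le t\le1,
\end{equation}
where $W$ is a one-dimensional Brownian motion and $\kappa>0$. Here $Y(0)$ is
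the largest expectation of $g(W)$ under a change of drift bounded by $\kappa$;
see Chen and Epstein~\cite{CE}. If $g(W)$ is a function of $W(1)$, then $Y(0)$
is obtained from the PDE
$\partial_tv+\frac12\partial_{xx}v+\kappa|\partial_xv|=0$, which can be solved
on a grid at a cost polynomial in $1/\eps$. If $g$ depends on the whole path,
the PDE becomes path-dependent and its state space is infinite-dimensional.

Jang and Park~\cite{JP} proved that a Picard scheme for general path-dependent
FBSDEs converges almost as fast, in terms of the time step, as in the Markovian
case. Their scheme consists of nested conditional expectations. They observe
that evaluating these directly is expensive, single out the martingale
integrand $Z$ as a main difficulty, and use neural networks in their
implementation. This leaves open the question of how much work an accurate
solution requires.

We answer this question under the same Lipschitz assumptions. Let
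$\comp(\eps)$ be the smallest number of coefficient evaluations with which a
randomized algorithm can guarantee root mean square error $\eps$ for $Y(0)$.
There are two main results.

First, for general drivers $f(t,\omega,y,z)$, we prove in
Theorem~\ref{thm:Z} that
\begin{equation}\label{eq:mainZ}
 \exp\Big(c\,\frac{\log^2(1/\eps)}{\log\log(1/\eps)}\Big)\le\comp(\eps)\le
 \exp\Big(C\,\frac{\log^2(1/\eps)}{\log\log(1/\eps)}\Big).
\end{equation}
The lower bound holds for equation~\eqref{eq:abs} itself, with $g$ as the only
unknown datum, and any fixed number of bounded derivatives of $g$ may be
assumed. It applies to every method that accesses $g$ through evaluations,
including regression, chaos expansions and neural network training. It also
applies to the estimation of $Z$ (Corollary~\ref{cor:Z}). The upper bound is
attained by nested Monte Carlo evaluation of the Picard scheme, which is
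therefore optimal up to the constant in the exponent.

Second, for drivers $f(t,\omega,y)$ that do not involve $z$, we prove in
Theorem~\ref{thm:Y} that
\begin{equation}\label{eq:mainY}
 \eps^{-2}\exp\big(c\sqrt{\log(1/\eps)}\big)\le\comp(\eps)\le
 \eps^{-2}\exp\big(C\sqrt{\log(1/\eps)}\big).
\end{equation}
The upper bound is attained by a multilevel Picard scheme whose sample sizes
are proportional to the remaining time. The lower bound shows that even this
mild nonlinearity costs more than any power of $\log(1/\eps)$.

The lower bounds cannot be proved by hiding a reward on a rare set of paths,
since $Y(0)$ is Lipschitz continuous in the $L^2$ norm of the terminal value.
We use recursive constructions instead. For~\eqref{eq:mainZ}, each stage
encodes one bit in the time average of $|Z|$. The bit can be recovered only by
solving a power of $1/\eps$ many problems of the next stage, while the signal
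shrinks only by a power of $\log(1/\eps)$. For~\eqref{eq:mainY}, each stage
halves the Fisher information that one evaluation can provide.

We also give a financial application. In the Black--Scholes model with
different borrowing and lending rates, the price of a path-dependent claim
obeys the lower bound in~\eqref{eq:mainZ}, however small the spread is.

\subsection{Related literature}

Nonlinear BSDEs were introduced by Pardoux and Peng~\cite{PP}, and we refer to
Zhang~\cite{ZhangBook} for the standard theory. Time discretization was
analyzed in \cite{BT,Zhang04}, regression methods in \cite{GLW}, and the
forward Picard scheme by Bender and Denk~\cite{BD}. Jang and Park~\cite{JP}
extended the last of these to path-dependent coefficients, and our upper bound
in~\eqref{eq:mainZ} uses their discretization estimate. The faster than
geometric convergence of Picard iterates, which we also use, was studied by
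Hutzenthaler et al.~\cite{HKN}. Other methods that allow path dependence
include Wiener chaos expansions~\cite{BL} and branching processes~\cite{HTT}.

The closest complexity results concern the multilevel Picard method of E et
al.~\cite{EHJK}, which builds on multilevel Monte Carlo~\cite{Giles}. For
semilinear heat equations, it has cost $O(\eps^{-2-\delta})$ for every
$\delta>0$; see \cite{HJKNW}, and \cite{HJK} for gradient-dependent
nonlinearities. Neufeld et al.~\cite{NNW} obtained $O(\eps^{-4-\delta})$ for
gradient-dependent Markovian equations with smooth, uniformly elliptic
coefficients. These bounds are polynomial in the dimension. By
\eqref{eq:mainZ}, the gradient-dependent results have no path-dependent
analogue, even in dimension one. Our scheme for~\eqref{eq:mainY} is a
modification of that in~\cite{HJKNW}, with Poisson sampling times as in
branching methods.

We use the framework of information-based complexity~\cite{TWW}. For linear
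path-dependent problems, upper and lower bounds were obtained by Creutzig et
al.~\cite{CDMR}. To the best of our knowledge, neither~\eqref{eq:mainZ}
nor~\eqref{eq:mainY} appears in the literature. Several ideas in our proofs
come from other fields. Superpolynomial query bounds by recursion go back to
Bernstein and Vazirani~\cite{BV}. Priors with matching moments were used to
study averages of absolute values by Lepski et al.~\cite{LNS} and Cai and
Low~\cite{CL}. Comparing the information gained about a subproblem with the
cost spent on it is the principle behind the composition theorem of Ben-David
and Blais~\cite{BB}.

The paper is arranged as follows. Section~\ref{sec:prelim} describes the
equations and the model of computation. Section~\ref{sec:upper} proves the
upper bounds. Sections~\ref{sec:Z} and~\ref{sec:Y} prove the lower bounds and
can be read independently. Section~\ref{sec:app} contains the application, and
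Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper, $L:=\log(1/\eps)$, and $\|\cdot\|_2$ is the $L^2$ norm of
a random variable. The positive constants $c$ and $C$ may change from line to
line. They depend only on the fixed parameters of the problem class under
consideration.

\subsection{Path-dependent FBSDEs}

Fix $d,\ell\in\mathbb N$ and $K\ge1$. Let $W$ be an $\ell$-dimensional Brownian
motion with augmented filtration $(\cF_t)$. For a c\`adl\`ag path
$\omega\in D([0,1],\R^d)$, write $\omega_s=\omega(s\wedge\cdot)$. We consider
\begin{equation}\label{eq:fbsde}
\begin{aligned}
 X(t)&=\int_0^tb(s,X)\,ds+\int_0^t\sigma(s,X)\,dW(s),\\
 Y(t)&=g(X)+\int_t^1f(s,X,Y(s),Z(s))\,ds-\int_t^1Z(s)\,dW(s),
\end{aligned}
\end{equation}
where $X$, $Y$ and $Z$ take values in $\R^d$, $\R$ and $\R^\ell$. Another time
horizon, or an initial history, can be absorbed into the coefficients.

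\begin{assume}\label{asm}
For all arguments, with
$\rho=\sqrt{|s-s'|}+\|\omega_s-\omega'_{s'}\|_\infty$,
\begin{align*}
 |b(s,\omega)-b(s',\omega')|+|\sigma(s,\omega)-\sigma(s',\omega')|&\le K\rho,\\
 |f(s,\omega,y,z)-f(s',\omega',y',z')|&\le K(\rho+|y-y'|+|z-z'|),\\
 |g(\omega)-g(\omega')|&\le K\|\omega-\omega'\|_\infty.
\end{align*}
Moreover, $|b(s,0)|$, $|\sigma(s,0)|$, $|f(s,0,0,0)|$ and $|g(0)|$ are at most
$K$.
\end{assume}

These are the assumptions of~\cite{JP}. Let $\cP$ be the class of all data
$(b,\sigma,f,g)$ that satisfy them, and let $\cP_0$ be the subclass in which
$f$ does not depend on $z$. For data in $\cP$, the system has a unique solution
with $\E[\|X\|_\infty^2+\|Y\|_\infty^2+\int_0^1|Z|^2ds]<\infty$, and this
quantity is at most $C$. Replacing $g(X)$ by an $\cF_1$-measurable variable
$\xi$ changes $Y(0)$ by at most $C\|g(X)-\xi\|_2$; see
\cite[Chapters~3--4]{ZhangBook}.

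\subsection{Euler and Picard schemes}

Let $h=1/n$, $t_i=ih$, $\Delta W_i=W(t_{i+1})-W(t_i)$ and
$\E_i=\E[\,\cdot\,|\cF_{t_i}]$. The Euler scheme $X^n$ starts at $0$, is
constant on each $[t_i,t_{i+1})$, and satisfies
\[
 X^n(t_{i+1})=X^n(t_i)+b(t_i,X^n)h+\sigma(t_i,X^n)\Delta W_i .
\]
For an adapted square-integrable sequence $v=(y_i,z_i)_{0\le i<n}$, define the
Picard map by
\begin{equation}\label{eq:picard}
 \Phi(v)_i=\E_i\Big[\Big(1,\frac{\Delta W_i}{h}\Big)
 \Big(g(X^n)+h\sum_{j=i}^{n-1}f(t_j,X^n,y_j,z_j)\Big)\Big].
\end{equation}
Write $(y^m_i,z^m_i)_i=\Phi^m(0)$. We use two known estimates. The first is due
to Cont and Lu~\cite{ContLu}, and the second is contained in the main
convergence theorem of Jang and Park~\cite[Section~3.2]{JP}. The constants in
their proofs depend on the data only through $K$, $d$ and $\ell$.

\begin{proposition}\label{prop:known}
Under Assumption~\ref{asm}, $\E\|X-X^n\|_\infty^2\le C(1+\log n)/n$ for all
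$n$. If $n\ge C$, then for all $m$,
\[
 |Y(0)-y_0^m|^2\le C\Big(h\log\frac1h+\Big(\frac12+Ch\Big)^m\Big).
\]
\end{proposition}

\subsection{Randomized algorithms}

An \emph{algorithm} evaluates $b,\sigma,f,g$ at finitely many arguments and
returns a number $\widehat Y$. Each argument, the decision to stop, and the
output are measurable functions of a random seed and of the values obtained so
far. On a class $\mathcal Q$ of data, its \emph{error} is the supremum of
$\|\widehat Y-Y(0)\|_2$, and its \emph{cost} is the supremum of the expected
number of evaluations. We denote by $\comp(\eps,\mathcal Q)$ the infimum of the
costs of algorithms with error at most $\eps$.

The lower bounds thus allow evaluation at arbitrary paths, and charge nothing
for other computations. The algorithms in the next section evaluate the data
only at step paths. Their cost bounds also count all arithmetic operations and
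random numbers.

\section{Picard iteration methods}\label{sec:upper}

\subsection{Nested Monte Carlo iteration}

We first replace the conditional expectations in~\eqref{eq:picard} by averages.
The estimator $\hat v^m_i$ takes $\Delta W_0,\dots,\Delta W_{i-1}$ as input.
Set $\hat v_i^0=0$. To compute $\hat v_i^{m+1}$, draw $n^3$ independent
continuations $\Delta W_i,\dots,\Delta W_{n-1}$ and average
\[
 \Big(1,\frac{\Delta W_i}{h}\mathbf 1_{\{|\Delta W_i|\le1\}}\Big)H^m_i,
 \qquad H_i^m:=g(X^n)+h\sum_{j=i}^{n-1}f(t_j,X^n,\hat v^m_j),
\]
over them. Every recursive call uses new random numbers.

\begin{proposition}\label{prop:upperZ}
For all sufficiently small $\eps$, $\comp(\eps,\cP)\le\exp(CL^2/\log L)$.
\end{proposition}

\begin{proof}
As in~\cite{BD}, we use the norms
$\|v\|_\Lambda^2=h\sum_i(1+\Lambda h)^i\E|v_i|^2$, where $0<\Lambda\le n$.
Let $\varphi$ be adapted, and suppose that
$y_i=\E_iy_{i+1}+h\varphi_i$ and $z_i=\E_i[y_{i+1}\Delta W_i]/h$. By Bessel's
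inequality, $h|z_i|^2$ is at most the conditional variance of $y_{i+1}$.
Young's inequality then gives
\[
 \E|y_i|^2+h\E|z_i|^2\le(1+\Lambda h)\E|y_{i+1}|^2
 +h(h+\Lambda^{-1})\E|\varphi_i|^2 .
\]
Multiplying by $(1+\Lambda h)^i$ and summing, we obtain
\begin{equation}\label{eq:contr}
 \|(y,z)\|_\Lambda^2\le2e^\Lambda\E|y_n|^2+4\Lambda^{-1}\|\varphi\|_\Lambda^2 .
\end{equation}
Hence $\|\Phi(v)-\Phi(v')\|^2_\Lambda\le8K^2\Lambda^{-1}\|v-v'\|_\Lambda^2$.
Taking $\Lambda=32K^2$ and bounding $\Phi(0)$ by~\eqref{eq:contr}, we see that
$\Phi$ has a fixed point $v^*$ with $h\sum_i\E|v_i^*|^2\le C$. Letting
$m\to\infty$ in Proposition~\ref{prop:known} gives
$|Y(0)-y_0^*|^2\le Ch\log(1/h)$.

Now take $\Lambda=L$ and $n=\lceil\eps^{-4}\rceil$, and put
$E_m=\|\hat v^m-v^*\|_\Lambda^2$, where the expectation includes the auxiliary
random numbers. Then $E_0\le C/\eps$ and $\E|H_i^m|^2\le C(1+E_m)$. Let
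$\bar v_i=\E_i[(1,\Delta W_i/h)H_i^m]$. Applying~\eqref{eq:contr} to
$\varphi_j=\E_j[f(t_j,X^n,\hat v_j^m)]-f(t_j,X^n,v_j^*)$ gives
$\|\bar v-v^*\|_\Lambda^2\le8K^2E_m/L$. The sampling variance and the
truncation bias satisfy
\[
 \E|\hat v_i^{m+1}-\bar v_i|^2
 \le\Big(\frac{1+n^2}{n^3}+n^2\,\E|\Delta W_i|^6\Big)\E|H_i^m|^2
 \le Ch(1+E_m).
\]
Since $e^\Lambda h\le\eps^3$, it follows for small $\eps$ that
$E_{m+1}\le L^{-1/2}E_m+C\eps^3$. Thus $E_m\le C\eps^3$ for
$m=\lceil8L/\log L\rceil$. The first component of $\hat v_0^{m+1}$ then
satisfies
\[
 \E|\hat y_0^{m+1}-y_0^*|^2\le CE_m+Ch(1+E_m)\le C\eps^3,
\]
so it approximates $Y(0)$ with error at most $\eps$. Its cost is at most
$(Cn^4)^{m+1}\le\exp(CL^2/\log L)$.
\end{proof}

\subsection{Multilevel iteration with Poisson sampling}

Suppose now that $f$ does not depend on $z$. We define estimators $U_l(t,W)$ of
$Y(t)$ recursively, starting from $U_0=0$. Let $X^{(j)}(W)$ be the Euler scheme
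with $4^j$ steps driven by $W$, and write
\[
 G_j(W)=g(X^{(j)}(W)),\qquad F_j(s,W)=f\big(s,X^{(j)}(W),U_j(s,W)\big),
 \qquad G_{-1}=F_{-1}=0 .
\]
For $l\ge1$, set
\begin{equation}\label{eq:mlp}
 U_l(t,W)=\sum_{j=0}^{l-1}4^{j-l}\Big[\sum_{i=1}^{4^{l-j}}(G_j-G_{j-1})(W^{j,i})
 +\sum_{s\in\Pi_j}(F_j-F_{j-1})(s,W^{j,s})\Big].
\end{equation}
Here the $\Pi_j$ are independent Poisson processes on $(t,1)$ with intensities
$4^{l-j}$. The paths $W^{j,i}$ and $W^{j,s}$ agree with $W$ on $[0,t]$ and have
independent Brownian increments afterwards. Again, every recursive call uses
new random numbers.

The call $U_l(t,W)$ needs $W$ only at $t$ and on $4^{1-l}\mathbb Z\cap[0,t]$.
Since the grids are nested, a summand with index $j$ can be computed at cost
$C4^j$, apart from its calls to $U_j$ and $U_{j-1}$.

\begin{lemma}\label{lem:gron}
Suppose that nonnegative measurable functions $u_0,\dots,u_n$ on $[0,1]$
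satisfy $u_l(t)\le A+B\sum_{j<l}\int_t^1u_j(s)\,ds$, where $A,B\ge0$. Then
$u_n(0)\le Ae^{2\sqrt{Bn}}$.
\end{lemma}

\begin{proof}
Induction and the identity $\sum_{j<l}\binom jp=\binom l{p+1}$ give
$u_l(t)\le A\sum_{p}\binom lp(B(1-t))^p/p!$. Therefore
$u_n(0)\le A\sum_p(Bn)^p/(p!)^2\le Ae^{2\sqrt{Bn}}$.
\end{proof}

\begin{proposition}\label{prop:upperY}
For all sufficiently small $\eps$,
$\comp(\eps,\cP_0)\le\eps^{-2}\exp(C\sqrt L)$.
\end{proposition}

\begin{proof}
Let $e_l(t)=\E|U_l(t,W)-Y(t)|^2$, so that $e_0\le C$. By
Proposition~\ref{prop:known},
\[
 \E|G_j-g(X)|^2\le C(1+j)4^{-j},\qquad
 \E|F_j(s,W)-f(s,X,Y(s))|^2\le C\big((1+j)4^{-j}+e_j(s)\big).
\]
Given $\cF_t$, the mean of~\eqref{eq:mlp} telescopes to
$\E[G_{l-1}+\int_t^1F_{l-1}(s,W)\,ds\,|\,\cF_t]$. By the variance formula for
compound Poisson sums, its expected conditional variance is at most
\[
 \sum_{j<l}4^{j-l}\Big(\E|G_j-G_{j-1}|^2
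 +\int_t^1\E|(F_j-F_{j-1})(s,W)|^2ds\Big).
\]
Comparing with $Y(t)=\E[g(X)+\int_t^1f(s,X,Y(s))\,ds\,|\,\cF_t]$, we obtain
\[
 4^le_l(t)\le C(1+l)^2+C\sum_{j<l}\int_t^14^je_j(s)\,ds .
\]
The expected cost $w_l(t)$ of $U_l(t,W)$ obeys an inequality of the same form,
\[
 4^{-l}w_l(t)\le C(1+l)+C\sum_{j<l}\int_t^14^{-j}w_j(s)\,ds .
\]
The time integral in this second inequality is the reason for Poisson
sampling. Lemma~\ref{lem:gron} yields $e_n(0)\le4^{-n}e^{C\sqrt n}$ and
$w_n(0)\le4^ne^{C\sqrt n}$ for $n\ge1$. Let $n$ be the smallest positive
integer with $4^{-n}e^{C\sqrt n}\le\eps^2$. Then $n=O(L)$ and
$4^{n-1}\le\eps^{-2}e^{C\sqrt n}$, which proves the claim.
\end{proof}

\section{Drivers depending on the martingale integrand}\label{sec:Z}

In this section $d=\ell=1$, and we study~\eqref{eq:abs} for a fixed $\kappa>0$.
The number $n$ of time steps is always assumed to be sufficiently large.

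\subsection{Reduction to a binary tree}

Let $h=1/n$ and $\gamma=\E[\sgn(W(h)+\kappa h)]$, so that
$cn^{-1/2}\le\gamma\le Cn^{-1/2}$. For $F:\{\pm1\}^p\to\R$, define a number
$\cE(F)$ recursively. If $p=0$, then $\cE(F)=F$. Otherwise,
\[
 \cE(F)=\frac{u_++u_-}2+\gamma\,\frac{|u_+-u_-|}2,\qquad
 u_\pm=\cE(F(\pm1,\cdot)).
\]
Induction on $p$ shows that $\cE(F)=\cE(x\mapsto\cE(F(x,\cdot)))$ when $x$ is
any initial block of variables, and that $\cE(A+BF)=A+B\,\cE(F)$ for constants
$A\in\R$ and $B\ge0$. It also gives
\begin{equation}\label{eq:E}
 \cE(\langle\theta,\cdot\rangle)=\gamma\sum_{i=1}^p|\theta_i|,\qquad
 |\cE(F)-\cE(F')|^2\le(1+\gamma^2)^p\,2^{-p}\sum_x|F(x)-F'(x)|^2 .
\end{equation}
For the inequality, the induction step is the Cauchy--Schwarz bound
$(|u+v|/2+\gamma|u-v|/2)^2\le(1+\gamma^2)(u^2+v^2)/2$. Note that
$(1+\gamma^2)^n\le C$.

For $r\in\mathbb N$, let $\cG_r$ be the set of functionals
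$g:D([0,1],\R)\to[-1,1]$ whose Fr\'echet derivatives of orders $1,\dots,r$,
with respect to the supremum norm, exist and have norm at most one.

\begin{lemma}\label{lem:embed}
For each $r$, there is $c_r\in(0,1]$ such that the following holds with
$a=c_rn^{-5r}$. Every $G:\{\pm1\}^n\to\{\pm1\}$ determines a functional
$g\in\cG_r$ for which the solution of~\eqref{eq:abs} satisfies
$|Y(0)/a-\cE(G)|\le C/n$. One evaluation of $g$ requires at most one evaluation
of $G$.
\end{lemma}

\begin{proof}
The function $u(t,x)=\E[\sgn(x+W(h-t)+\kappa(h-t))]$ is bounded and increasing
in $x$, and it solves
$\partial_tu+\frac12\partial_{xx}u+\kappa|\partial_xu|=0$ for $t<h$. Hence
$A+|B|\,u(t,x\sgn B)$ solves this equation with terminal value $A+B\sgn x$, and
its value at $(0,0)$ is $A+\gamma|B|$. By It\^o's formula and backward
induction over the $n$ steps, equation~\eqref{eq:abs} with terminal value
$\xi=aG(\sgn\Delta W_0,\dots,\sgn\Delta W_{n-1})$ has initial value $a\,\cE(G)$.

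Fix a smooth $\chi:\R\to[0,1]$ that vanishes near $0$ and equals $1$ outside
$[-1,1]$. With $\Delta\omega_i=\omega(t_{i+1})-\omega(t_i)$, put
\[
 g(\omega)=a\,G(\sgn\Delta\omega_0,\dots,\sgn\Delta\omega_{n-1})
 \prod_{i=0}^{n-1}\chi(n^4\Delta\omega_i).
\]
This functional is smooth, and its derivatives of orders up to $r$ have norm at
most $Can^{5r}$. Thus $g\in\cG_r$ if $c_r$ is small. Finally,
$\PP(g(W)\ne\xi)\le n\,\PP(|W(h)|\le n^{-4})\le n^{-5/2}$. So
$\|g(W)-\xi\|_2\le a/n$, and stability in the terminal value completes the
proof.
\end{proof}

\subsection{Two families of random payoffs}

We construct two laws for $G$ that give different values of $\cE(G)$ and are
hard to tell apart. The parameters are
\[
 k=\Big\lfloor\frac{\log n}{24\log\log n}\Big\rfloor,\quad
 D=\Big\lfloor\frac n{2k}\Big\rfloor,\quad M=20k^2,\quad
 q=\lfloor n^{1/4}\rfloor,\quad \beta=\frac1{\sqrt D\,\log n}.
\]

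Let $\eta_1,\dots,\eta_M$ be independent uniform signs, with average
$\bar\eta$. For $s=\pm1$, let $\mu_s$ be the law of $\bar\eta$ given
$\prod_i\eta_i=s$. For every function $\varphi$,
\begin{equation}\label{eq:mu}
 \int\varphi\,d\mu_s=\E[\varphi(\bar\eta)]
 +s\,\E[\eta_1\cdots\eta_M\,\varphi(\bar\eta)].
\end{equation}
The last expectation is an $M$-fold central difference of $\varphi$. Therefore,
for smooth $\varphi$,
\begin{equation}\label{eq:match}
 \Big|\int\varphi\,d\mu_+-\int\varphi\,d\mu_-\Big|\le2\|\varphi^{(M)}\|_\infty .
\end{equation}
The absolute value behaves differently. For an even integer $u$, we have
$\E[\eta_1\eta_2|u+\eta_1+\eta_2|]=\mathbf 1_{\{u=0\}}$. Since $M$ is even,
\eqref{eq:mu} gives
\begin{equation}\label{eq:gap}
 \int|u|\,\mu_s(du)=\E|\bar\eta|+s\delta,\qquad
 \delta:=\frac{\PP(\eta_3+\dots+\eta_M=0)}M\ge\frac1{M^2}.
\end{equation}

We also need a bounded trigonometric polynomial that is almost linear near
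zero. The series $\arcsin u=\sum_i\alpha_iu^i$ has nonnegative coefficients
with sum $\pi/2$. Let $B=\lceil\log_2n\rceil$ and
$\psi(u)=\frac12\sum_{i\le B}\alpha_i\sin^iu$. Then $\psi$ has degree at most
$B$, and
\begin{equation}\label{eq:psi}
 |\psi|\le1\ \text{ on }\R,\qquad
 |\psi(u)-u/2|\le1/n\ \text{ for }|u|\le1/2 .
\end{equation}

For $0\le j\le k$ and a \emph{label} $s=\pm1$, we define a law $\cD_j^s$ on
functions $G:\{\pm1\}^{2Dj}\to\{\pm1\}$. Under $\cD_0^s$, the function is the
constant $s$. A sample from $\cD^s_{j+1}$ is drawn in three steps.
\begin{enumerate}
\item Draw $\theta\in[-1,1]^D$ with independent coordinates of law $\mu_s$.
\item Given $\theta$, draw independent labels $s_{x,y}\in\{\pm1\}$ with means
$\psi(\beta\langle\theta,x\rangle)$, for all $x,y\in\{\pm1\}^D$.
\item Given all these variables, draw the functions $G(x,y,\cdot)$
independently, with laws $\cD_j^{s_{x,y}}$.
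\end{enumerate}
We call the functions $G(x,y,\cdot)$ the \emph{children} of $G$. The vector
$\theta$ plays the role of the martingale integrand on the first $D$ time
steps. The next $D$ steps average out the noise in the labels.

The first lemma shows that $\cE(G)$ reveals the label.

\begin{lemma}\label{lem:value}
There are deterministic numbers $A_k\in\R$ and $\lambda>0$ such that
$\lambda^k\ge n^{-1/4}$ and, for $s=\pm1$ and $G\sim\cD_k^s$,
\[
 \|\cE(G)-A_k-s\lambda^k\|_2\le Cn^{-1/2}\log n .
\]
\end{lemma}

\begin{proof}
Set $\lambda=\gamma\beta D\delta/2$ and $A=\gamma\beta D\,\E|\bar\eta|/2$. The
product $\gamma\beta D$ is of order $1/(\sqrt k\log n)$. Hence
$\lambda\le1$, and~\eqref{eq:gap} gives
$\lambda\ge ck^{-9/2}/\log n\ge(\log n)^{-6}$. By the choice of $k$,
$\lambda^k\ge n^{-1/4}$.

We claim that the labels drawn in the second step satisfy
\begin{equation}\label{eq:onestage}
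 \big\|\cE\big((x,y)\mapsto s_{x,y}\big)-A-s\lambda\big\|_2\le Cn^{-1/2}.
\end{equation}
Fix $\theta$ and $x$. Let $V_p$ be the value of $\cE$ on $2^p$ independent
signs with mean $\psi(\beta\langle\theta,x\rangle)$, and let $\varsigma_p$ be
its standard deviation. If $V'_p$ is an independent copy, then $V_{p+1}$ has
the law of $(V_p+V_p')/2+\gamma|V_p-V_p'|/2$. Thus
\[
 \varsigma_{p+1}\le\frac{1+\gamma}{\sqrt2}\,\varsigma_p\le\frac34\varsigma_p,
 \qquad|\E V_{p+1}-\E V_p|\le\gamma\varsigma_p .
\]
So, given $\theta$, the variable $\cE(s_{x,\cdot})$ is within
$4\gamma+(3/4)^D\le Cn^{-1/2}$ of $\psi(\beta\langle\theta,x\rangle)$ in $L^2$.

By Hoeffding's inequality, the proportion of $x$ with
$|\beta\langle\theta,x\rangle|>1/2$ is at most $2e^{-(\log n)^2/8}$, while
$|\beta\langle\theta,x\rangle|\le n$ for all $x$. By~\eqref{eq:psi}, the root
mean square over $x$ of
$\psi(\beta\langle\theta,x\rangle)-\beta\langle\theta,x\rangle/2$ is therefore
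at most $C/n$. Using~\eqref{eq:E}, we conclude that
\[
 \Big\|\cE\big((x,y)\mapsto s_{x,y}\big)
 -\frac{\gamma\beta}2\sum_{i=1}^D|\theta_i|\Big\|_2\le Cn^{-1/2}.
\]
The subtracted variable has mean $A+s\lambda$ by~\eqref{eq:gap}, and standard
deviation at most $\gamma$. This proves~\eqref{eq:onestage}.

Let $A_0=0$ and $A_{j+1}=A_j+\lambda^jA$. Let $e_j$ be the maximum over $s$ of
$\|\cE(G)-A_j-s\lambda^j\|_2$ for $G\sim\cD_j^s$. For $G\sim\cD^s_{j+1}$,
replace each $\cE(G(x,y,\cdot))$ by $A_j+\lambda^js_{x,y}$. Then~\eqref{eq:E}
with $p=2D$ and~\eqref{eq:onestage} give
\[
 e_{j+1}\le(1+\gamma^2)^De_j+Cn^{-1/2}.
\]
Since $e_0=0$ and $(1+\gamma^2)^{Dk}\le C$, we obtain $e_k\le Ckn^{-1/2}$.
\end{proof}

A \emph{test} is a randomized procedure that reads values of its input
adaptively and then accepts or rejects. Its \emph{advantage} is the absolute
difference between its acceptance probabilities for $s=+1$ and $s=-1$. The next
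two lemmas show that the label is hard to find.

\begin{lemma}\label{lem:labels}
A test that reads at most $q$ of the labels $s_{x,y}$ has advantage at most
$n^{1-4k^2}$.
\end{lemma}

\begin{proof}
Since $|\psi|\le1$, the second step of the construction makes sense for every
$\theta\in\R^D$. Let $P(\theta)\in[0,1]$ be the resulting acceptance
probability. It is a linear combination of products of at most $q$ factors
$(1\pm\psi(\beta\langle\theta,x\rangle))/2$. As $x_i=\pm1$, it is a
trigonometric polynomial of degree at most $Bq$ in the variable
$\beta\theta_i$.

Bernstein's inequality states that a trigonometric polynomial $\varphi$ of
degree $p$ satisfies $\|\varphi'\|_\infty\le p\|\varphi\|_\infty$. Since
$\beta Bq\le Cn^{-1/4}\sqrt k\le n^{-1/5}$, it gives
\[
 \|\partial_{\theta_i}^MP\|_\infty\le(\beta Bq)^M\le n^{-4k^2}.
\]
Change the laws of $\theta_1,\dots,\theta_D$ from $\mu_+$ to $\mu_-$ one at a
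time. By~\eqref{eq:match}, the mean of $P(\theta)$ changes in total by at most
$2Dn^{-4k^2}\le n^{1-4k^2}$.
\end{proof}

\begin{lemma}\label{lem:hybrid}
A test that reads fewer than $q^k$ values of $G\sim\cD_k^s$ has advantage at
most $1/n$.
\end{lemma}

\begin{proof}
Let $\Delta_j$ be the supremum of the advantages of tests that read fewer than
$q^j$ values of $G\sim\cD_j^s$. Then $\Delta_0=0$. We show that
\begin{equation}\label{eq:hybrid}
 \Delta_{j+1}\le2q^{j+1}\Delta_j+n^{1-4k^2}.
\end{equation}

Consider a test that reads fewer than $q^{j+1}$ values of $G\sim\cD^s_{j+1}$.
Each of its queries is addressed to one child. We say that a child is
\emph{simulated} if its queries are answered as follows. The first $q^j-1$ of
them are answered from an independent sample of $\cD_j^+$. If a further query
arrives, we read the label $s'$ of the child and draw a function from
$\cD_j^{s'}$ conditioned on the answers already given. All remaining queries to
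this child are answered from that function. If the conditioning event has
probability zero, we use a fixed function consistent with the answers.

When all children are simulated, fewer than $q$ labels are read. By
Lemma~\ref{lem:labels}, the advantage is then at most $n^{1-4k^2}$.

It remains to estimate the effect of simulation for a fixed $s$. Order the
children by the time of their first query, and assign independent seeds to them
in this order. In experiment $t$, the first $t$ children are simulated and the
others are drawn from their true laws. Experiments $t-1$ and $t$ differ only in
the treatment of the $t$-th child. Condition on all labels, on the seed of the
test, and on the seeds of all other children. This determines whether a $t$-th
child is queried and, if so, its identity and its label $s'$. The rest of the
experiment is now a deterministic procedure that queries this child.

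If $s'=+1$, the two experiments have the same law. If $s'=-1$, the laws of the
first $q^j-1$ answers of the child (or of all its answers, if there are fewer)
are within $\Delta_j$ in total variation, by the definition of $\Delta_j$.
Given any such answers that can occur under $\cD_j^-$, the two experiments
continue with the same law. Hence their acceptance probabilities differ by at
most $\Delta_j$. Summing over $t\le q^{j+1}$ and over both values of $s$
proves~\eqref{eq:hybrid}.

Since $2q^{j+1}\le n^k$ for $j<k$, we conclude that
$\Delta_k\le kn^{k^2}n^{1-4k^2}\le1/n$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:Z}
Let $\kappa>0$ and $r\in\mathbb N$. There is $c=c(\kappa,r)>0$ such that, for
all sufficiently small $\eps$, every algorithm that computes $Y(0)$
in~\eqref{eq:abs} with error at most $\eps$ for all $g\in\cG_r$ has cost at
least $\exp(cL^2/\log L)$. Consequently, for all $d,\ell\in\mathbb N$ and
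$K\ge1$, and all sufficiently small $\eps$,
\[
 \exp\Big(c\,\frac{L^2}{\log L}\Big)\le\comp(\eps,\cP)\le
 \exp\Big(C\,\frac{L^2}{\log L}\Big).
\]
\end{theorem}

\begin{proof}
Let $n$ be the largest integer with $c_rn^{-5r-1/2}\ge\eps$. Then $\log n$ is
of order $L$, and $\eps/a\le n^{-1/2}$. Draw $G\sim\cD_k^s$, regarded as a
function of $n$ signs that ignores the last $n-2Dk$. Run the algorithm on the
functional $g$ of Lemma~\ref{lem:embed}. By Lemmas~\ref{lem:embed}
and~\ref{lem:value},
\[
 \|\widehat Y/a-A_k-s\lambda^k\|_2\le Cn^{-1/2}\log n,\qquad
 \lambda^k\ge n^{-1/4}.
\]
By Chebyshev's inequality, the sign of $\widehat Y/a-A_k$ equals $s$ with
probability at least $9/10$.

Suppose that the cost is at most $q^k/10$. Stop the algorithm if it requests a
$q^k$-th evaluation. By Markov's inequality, this happens with probability at
most $1/10$. We obtain a test that reads fewer than $q^k$ values of $G$ and
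finds $s$ with probability at least $4/5$, for both values of $s$. Its
advantage is at least $3/5$, which contradicts Lemma~\ref{lem:hybrid}. The cost
therefore exceeds $q^k/10\ge\exp(cL^2/\log L)$.

The class $\cP$ contains~\eqref{eq:abs} with $\kappa=1$ and $g\in\cG_1$, using
only the first coordinates of $X$ and $W$. This gives the lower bound for
$\cP$. The upper bound is Proposition~\ref{prop:upperZ}.
\end{proof}

The same obstruction applies to estimators of the martingale integrand.

\begin{corollary}\label{cor:Z}
Let $t$ be uniformly distributed on $[0,1]$ and independent of $W$. Suppose
that a randomized procedure with input $(t,W)$ returns $\widehat Z$ such that
$\|\widehat Z-Z(t)\|_2\le\eps$ in~\eqref{eq:abs}, for every $g\in\cG_r$. If
$\eps$ is sufficiently small, then for some $g\in\cG_r$ it uses at least
$\exp(cL^2/\log L)$ evaluations of $g$ on average, including those made in any
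training phase.
\end{corollary}

\begin{proof}
We have $Y(0)=\E[g(W)+\kappa|Z(t)|]$ and $\|Z(t)\|_2\le C$. The average of
$\lceil\eps^{-2}\rceil$ independent copies of $g(W)+\kappa|\widehat Z|$ thus
has error at most $C\eps$. Apply Theorem~\ref{thm:Z} and decrease $c$.
\end{proof}

\begin{remark}
Near any given path, the functional in Lemma~\ref{lem:embed} depends on at most
one value of $G$. Theorem~\ref{thm:Z} therefore remains true if every
evaluation also returns all derivatives of $g$.
\end{remark}

\section{Drivers independent of the martingale integrand}\label{sec:Y}

We now prove that Proposition~\ref{prop:upperY} is sharp. The preceding method
loses powers of $\eps$, which is too much for this purpose. We work with Fisher
information instead.

\subsection{A tree of nested averages}

Fix $k,n\in\mathbb N$. For independent standard normal variables
$\xi_1,\dots,\xi_n$, set
\[
 \bar\chi=\E\big[1\wedge n\min_i|\xi_i|\big],\qquad
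 \varrho_0=\frac1{64k},\qquad\lambda=\bar\chi\varrho_0,\qquad
 m=\Big\lceil\frac{C_0}\lambda\Big\rceil .
\]
The absolute constant $C_0\ge3$ is chosen in Lemma~\ref{lem:fisher}. A union
bound gives $\bar\chi\ge1-\sqrt{2/\pi}\ge1/5$, so $m\le Ck$. For $j\ge1$, let
$r_j=4^{-m(j-1)}/10$.

We define a probability measure $\nu_j$ and functions $\phi_j$ and $s_j$ for
$0\le j<k$. Let $\nu_0$ be uniform on $\{\pm1\}$, and let $\phi_0=0$ and
$s_0(u)=u/\bar\chi$. For $j\ge1$, take independent digits
$\zeta_1,\dots,\zeta_m$ equal to $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$. Then the variables $e_l=2\zeta_l^2-1$ are
independent uniform signs. With $\delta_l=4^{-l}r_j$, let $\nu_j$ be the law of
$u=\sum_l\delta_l\zeta_l$, and put
\begin{equation}\label{eq:cantor}
 \phi_j(u)=\sum_{l=1}^m\delta_le_l,\qquad
 s_j(u)=\frac1{\lambda m}\sum_{l=1}^m\frac{e_l}{\delta_l}.
\end{equation}
If two digit sequences first differ at position $l$, the values of $u$ differ
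by at least $\delta_l/3$, and those of $\phi_j$ by at most $8\delta_l/3$. Hence
\eqref{eq:cantor} is well defined. Since $|u|,|\phi_j(u)|\le r_j/3$, linear
interpolation extends $\phi_j$ to an $8$-Lipschitz function on $\R$ that
vanishes outside $[-r_j,r_j]$. Set $\Psi_j(u)=u+\varrho_0\phi_j(u)$.

For $0\le j<k$ and $|\theta|\le r_{j+1}$, we have
\begin{equation}\label{eq:kernel}
 |\theta s_j|\le\frac12,\qquad\int s_j\,d\nu_j=0,\qquad
 \bar\chi\int\Psi_j\,(1+\theta s_j)\,d\nu_j=\theta .
\end{equation}
This is immediate for $j=0$. For $j\ge1$, the first bound follows from
$|s_j|\le4/(3\lambda mr_{j+1})$. The last identity holds because $u$,
$us_j(u)$ and $\phi_j(u)$ have mean zero, while
$\int\phi_js_j\,d\nu_j=1/\lambda$.

Consider a tree of height $k$ in which every internal vertex has $N=2^n$
children. The root has a label in $[-r_k,r_k]$. If a vertex of height $j+1$ has
label $\theta$, its children receive independent labels with law
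$(1+\theta s_j)\,d\nu_j$. The leaves have height $0$ and labels $\pm1$. The
\emph{value} $V_v$ of a leaf is its label, and the value of a vertex of height
$j+1$ is
\begin{equation}\label{eq:V}
 V_v=\frac{\bar\chi}N\sum_{w\text{ child of }v}\Psi_j(V_w).
\end{equation}

\begin{lemma}\label{lem:V}
If the root has label $\theta$, then
$\|V_{\rm root}-\theta\|_2\le2kN^{-1/2}$.
\end{lemma}

\begin{proof}
Let $E_j$ be the largest $L^2$ distance between the value and the label of a
vertex of height $j$, given its label. If the values in~\eqref{eq:V} are
replaced by labels, the average has the correct mean by~\eqref{eq:kernel}, and
standard deviation at most $N^{-1/2}$. Thus $E_0=0$ and
$E_{j+1}\le(1+8\varrho_0)E_j+N^{-1/2}$. It remains to note that
$(1+8\varrho_0)^k\le2$.
\end{proof}

\subsection{An information estimate}

A \emph{strategy} on a tree of height $j$ reads leaves adaptively, using a
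random seed, and then stops. Its \emph{record} $\alpha$ is the set of leaves
read, together with their labels, and $|\alpha|$ is the number of these leaves.
For a fixed record, let $p_j(\theta,\alpha)$ be the probability that the leaves
agree with $\alpha$ when the root has label $\theta$.

For a fixed seed, the strategy is a decision tree. Each of its possible records
is obtained exactly when the leaves agree with it. Therefore the pair
consisting of the seed and the record has density $p_j(\theta,\alpha)$ with
respect to a finite measure that does not depend on $\theta$. For $j\ge1$, we
write $S(\theta,\alpha)=\partial_\theta\log p_j(\theta,\alpha)$ for the score,
and $\E_\theta$ for the expectation with root label $\theta$.

\begin{lemma}\label{lem:fisher}
If $C_0$ is sufficiently large, then every strategy on the tree of height $k$
satisfies
\[
 \E_\theta[S(\theta,\alpha)^2]\le750\cdot2^{-k}\,\E_\theta|\alpha|,\qquad
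 |\theta|\le r_k .
\]
\end{lemma}

\begin{proof}
In this proof, the constants $C$ are absolute and do not depend on $C_0$. For
$j<k$, define
\[
 \bar p_j(\alpha)=\int p_j(u,\alpha)\,\nu_j(du),\qquad
 \bar s_j(\alpha)=\frac1{\bar p_j(\alpha)}\int s_j(u)p_j(u,\alpha)\,\nu_j(du).
\]
For $j\ge1$, let $\alpha_i$ be the part of $\alpha$ below the $i$-th child of
the root. Independence of the children gives
\[
 p_j(\theta,\alpha)=\prod_{i=1}^N\bar p_{j-1}(\alpha_i)
 \big(1+\theta\bar s_{j-1}(\alpha_i)\big).
\]
By induction and~\eqref{eq:kernel}, this is positive for $|\theta|\le r_j$. Put
$Q=\sum_i\bar s_{j-1}(\alpha_i)^2$ and $H=S^2+Q$. The product formula yields
\begin{equation}\label{eq:curv}
 |\partial_\theta S|\le4Q\qquad\text{on }[-r_j,r_j].
\end{equation}
Let $I_j=25\cdot2^{-j}$. We prove inductively that all strategies on a tree of
height $j$ satisfy
\begin{align}
 \int\E_\theta[\bar s_j(\alpha)^2]\,\nu_j(d\theta)
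 &\le I_j\int\E_\theta|\alpha|\,\nu_j(d\theta),&&0\le j<k,\label{eq:A}\\
 \E_\theta[H]&\le15I_{j-1}\,\E_\theta|\alpha|,&&1\le j\le k,\
 |\theta|\le r_j.\label{eq:B}
\end{align}
The lemma follows from~\eqref{eq:B} with $j=k$. For $j=0$, inequality
\eqref{eq:A} holds because $\bar s_0$ vanishes on the empty record and
$|\bar s_0|\le5$.

We first deduce~\eqref{eq:B} at height $j$ from~\eqref{eq:A} at height $j-1$.
Fix $\theta$ and a child $i$, and regard the other subtrees as part of the
seed. This gives a strategy on the $i$-th subtree with record $\alpha_i$. The
label of this child has a density between $1/2$ and $3/2$ with respect to
$\nu_{j-1}$. Changing the measure on both sides of~\eqref{eq:A}, we get
$\E_\theta[\bar s_{j-1}(\alpha_i)^2]\le3I_{j-1}\E_\theta|\alpha_i|$. Summation
gives $\E_\theta Q\le3I_{j-1}\E_\theta|\alpha|$. Differentiating the total mass
of the density twice and using~\eqref{eq:curv}, we also have
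$\E_\theta S^2=-\E_\theta[\partial_\theta S]\le4\E_\theta Q$. This
proves~\eqref{eq:B}.

We next deduce~\eqref{eq:A} at height $j$ from~\eqref{eq:B} at height $j$. Fix
$\alpha$ and write $p=p_j(\cdot,\alpha)$. We claim that, if $\delta>0$ and
$u\pm\delta\in[-r_j,r_j]$, then
\begin{equation}\label{eq:second}
 |p(u+\delta)-2p(u)+p(u-\delta)|
 \le C\sum_{\theta\in\{u,u\pm\delta\}}p(\theta)\big(1\wedge\delta^2H(\theta)\big).
\end{equation}
Suppose that $\delta^2H(u)\le1$. By~\eqref{eq:curv}, on $[u-\delta,u+\delta]$
we have $|S|\le5\sqrt{H(u)}$, and hence $p\le e^5p(u)$. It follows that
$|p''|\le p\,(S^2+4Q)\le Cp(u)H(u)$ there, which gives~\eqref{eq:second}.
Suppose instead that $\delta^2H(u)>1$. Then $\delta^2H(u\pm\delta)\ge1/16$ for
both signs. Indeed, otherwise $\delta^2Q<1/16$, and~\eqref{eq:curv} would give
$\delta|S(u)|<1/2$, a contradiction. In this case~\eqref{eq:second} follows
from the triangle inequality.

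Averaging $e_lp$ over the digit $\zeta_l$ produces one quarter of a second
difference with step $\delta_l$. Thus~\eqref{eq:second} implies
\[
 \Big|\int e_l\,p\,d\nu_j\Big|\le C\int(1\wedge\delta_l^2H)\,p\,d\nu_j .
\]
Since the $\delta_l$ form a geometric sequence,
$\sum_l\delta_l^{-1}(1\wedge\delta_l^2H)\le3\sqrt H$, whatever the value of
$m$. By~\eqref{eq:cantor} and Jensen's inequality,
\[
 \bar s_j(\alpha)^2\le\frac C{(\lambda m)^2}\,
 \frac1{\bar p_j(\alpha)}\int H(\theta,\alpha)\,p_j(\theta,\alpha)\,\nu_j(d\theta).
\]
The normalized integral is the conditional expectation of $H$ given $\alpha$,
when the root label has law $\nu_j$. Taking expectations and
using~\eqref{eq:B}, we obtain~\eqref{eq:A} with the constant
$15CI_{j-1}/C_0^2$. This is at most $I_j$ if $C_0$ is large enough.
\end{proof}

\subsection{Main result}

We now realize the tree as a BSDE with $d=\ell=1$ and $X=W$.

\begin{lemma}\label{lem:embedY}
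There is an absolute constant $c_1\in(0,1/2]$ such that the following holds
with $a=c_1(nk)^{-3/2}$. There is a driver $f(t,\omega,y)$ such that every
assignment of signs to the leaves determines a functional $g$ with
$(0,1,f,g)\in\cP_0$ and $Y(0)=aV_{\rm root}$. One evaluation of $g$ requires at
most one leaf.
\end{lemma}

\begin{proof}
Let $\tau=1/(2k)$. For $p=1,\dots,k$, divide $[(2p-2)\tau,(2p-1)\tau]$ into $n$
equal intervals. Let $\xi_{p,1},\dots,\xi_{p,n}$ be the increments of $\omega$
over them, divided by $\sqrt{\tau/n}$. Starting from the root $v_0$, let the
signs of these increments select a child $v_p$ of $v_{p-1}$. Define
\[
 \chi_p=1\wedge n\min_i|\xi_{p,i}|,\qquad A_p=a\chi_1\cdots\chi_p,\qquad
 g(\omega)=A_kV_{v_k},
\]
with $A_0=a$. Each $A_p$ is Lipschitz in $\omega$ with constant at most
$3a(nk)^{3/2}=3c_1$. The same holds for $g$, because $A_k$ has a zero on every
segment joining two paths that select different leaves.

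On $J_p=[(2p-1)\tau,2p\tau]$, let $j=k-p$ and
\[
 \varrho(t)=\varrho_0\cos^2\Big(\frac{\pi(t-(2p-1)\tau)}{2\tau}\Big).
\]
This function decreases from $\varrho_0$ to $0$. It satisfies
$|\varrho'|\le1/16$ and $|\varrho''|\le Ck$, and $\varrho'$ vanishes at both
ends of $J_p$. The map $u\mapsto u+\varrho(t)\phi_j(u)$ has slopes in
$[7/8,9/8]$, so we may define $f_p$ by
\[
 f_p\big(t,u+\varrho(t)\phi_j(u)\big)=-\varrho'(t)\phi_j(u).
\]
Then $f_p$ is bounded by $1$, is $1$-Lipschitz in its second variable and
$Ck$-Lipschitz in time. It vanishes at both ends of $J_p$, and whenever its
second variable lies outside $[-1,1]$. Put
\[
 f(t,\omega,y)=A_pf_p(t,y/A_p)\quad\text{if }t\in J_p\text{ and }A_p>0,
\]
and $f=0$ otherwise. The map $A\mapsto Af_p(t,y/A)$ is $2$-Lipschitz on
$[0,\infty)$. Hence $f$ is non-anticipative, with Lipschitz constants $1$ in
$y$, $6c_1$ in $\omega$, and $Cak$ in $t$. Assumption~\ref{asm} holds if $c_1$
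is small.

On $J_p$, set $Y(t)=A_p(V_{v_p}+\varrho(t)\phi_j(V_{v_p}))$ and $Z=0$. Then
$Y'=-f(t,W,Y)$, and $Y$ moves from $A_p\Psi_j(V_{v_p})$ to $A_pV_{v_p}$. The
signs of the Brownian increments are uniform and independent of their absolute
values. By~\eqref{eq:V},
\[
 \E\big[A_p\Psi_j(V_{v_p})\,\big|\,\cF_{(2p-2)\tau}\big]=A_{p-1}V_{v_{p-1}} .
\]
On $[(2p-2)\tau,(2p-1)\tau]$, where $f=0$, let $Y$ be the martingale with
terminal value $A_p\Psi_j(V_{v_p})$, and let $Z$ be its integrand. These pieces
join to form the solution of the BSDE, with $Y(1)=g(W)$ and
$Y(0)=aV_{\rm root}$.
\end{proof}

\begin{theorem}\label{thm:Y}
For all $d,\ell\in\mathbb N$ and $K\ge1$, and all sufficiently small $\eps$,
\[
 \eps^{-2}\exp(c\sqrt L)\le\comp(\eps,\cP_0)\le\eps^{-2}\exp(C\sqrt L).
\]
The lower bound holds even if $X$ is a one-dimensional Brownian motion and
only evaluations of $g$ are charged.
\end{theorem}

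\begin{proof}
The upper bound is Proposition~\ref{prop:upperY}. For the lower bound it
suffices to take $d=\ell=1$. Let $n=\lceil2\log_2(1/\eps)\rceil$ and
$k=\lfloor c_2\sqrt L\rfloor$. Since $m\le Ck$, we can choose $c_2>0$ so small
that $r_k\ge\sqrt\eps/10$. We have $a\ge cL^{-9/4}$, and therefore
$r:=8\eps/a\le r_k$ for small $\eps$.

Take an algorithm with error at most $\eps$. Apply it to the data of
Lemma~\ref{lem:embedY}, with leaves generated from a root label
$\theta\in[-r,r]$. This defines a strategy for which $\E_\theta|\alpha|$ is at
most the cost of the algorithm. Put $\hat\theta=\widehat Y/a$. By
Lemma~\ref{lem:V} and the bounds $N^{-1/2}\le\eps$ and $2ka\le1$,
\[
 \|\hat\theta-\theta\|_2\le\eps/a+2k\eps\le r/4,\qquad|\theta|\le r.
\]
Thus $\theta\mapsto\E_\theta\hat\theta$, which is a polynomial, increases by at
least $3r/2$ between $-r$ and $r$. At some point $\theta$ of this interval,
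\[
 \frac34\le\partial_\theta\E_\theta\hat\theta
 =\E_\theta[(\hat\theta-\theta)S]\le\frac r4\,(\E_\theta S^2)^{1/2}.
\]
Lemma~\ref{lem:fisher} now gives
\[
 \E_\theta|\alpha|\ge c\,2^kr^{-2}\ge c\,2^kL^{-9/2}\eps^{-2}.
\]
For small $\eps$, the right-hand side is at least $\eps^{-2}\exp(c\sqrt L)$
with a smaller constant $c$.
\end{proof}

\begin{remark}
If $f=0$, the scheme~\eqref{eq:mlp} needs no recursive calls, and the proof of
Proposition~\ref{prop:upperY} gives the cost $O(\eps^{-2}L^3)$.
Theorem~\ref{thm:Y} therefore separates nonlinear equations from linear ones by
more than any power of $L$.
\end{remark}

\section{Black--Scholes model with different interest rates}\label{sec:app}

Let the stock price satisfy $dS=\mu S\,dt+\sigma S\,dW$ and $S(0)=1$, with
constants $\mu\in\R$ and $\sigma>0$. Money is lent at the rate $r_-$ and
borrowed at the rate $r_+>r_-$. This model, due to Bergman~\cite{Bergman}, is a
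standard test case for BSDE methods \cite{BD,GLW}. With
$\vartheta=(\mu-r_-)/\sigma$, the price of a claim solves the BSDE with driver
\[
 f(y,z)=-r_-y-\vartheta z+(r_+-r_-)\Big(\frac z\sigma-y\Big)^+ .
\]
We consider claims that deliver $g(\log S)$ shares at time $1$, so that
$Y(1)=S(1)g(\log S)$.

\begin{corollary}
There is $c>0$, depending on the model parameters, such that the following
holds for all sufficiently small $\eps$. Every algorithm that computes the
price $Y(0)$ with error at most $\eps$ for all $g\in\cG_1$ has cost at least
$\exp(cL^2/\log L)$.
\end{corollary}

\begin{proof}
Let $\kappa=(r_+-r_-)/(2\sigma)$ and
$\widetilde W(t)=W(t)+(\vartheta-\sigma-\kappa)t$. Then $\widetilde W$ is a
Brownian motion under an equivalent measure, and
$\widetilde W=\sigma^{-1}\log S+\omega^0$ for a deterministic linear path
$\omega^0$. Given $\tilde g\in\cG_1$, let $(\bar Y,\bar Z)$ solve
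\eqref{eq:abs} with $(W,g)$ replaced by $(\widetilde W,\tilde g)$. By
comparison, $|\bar Y|\le1$. Since $|z|+z=2z^+$,
\[
 d\bar Y=\big((\vartheta-\sigma)\bar Z-2\kappa\bar Z^+\big)\,dt+\bar Z\,dW .
\]
It\^o's formula shows that $Y=S\bar Y$ and $Z=S(\bar Z+\sigma\bar Y)$ satisfy
$dY=-f(Y,Z)\,dt+Z\,dW$. Here $\E\|Y\|_\infty^2<\infty$, and the usual a priori
estimate then gives $\E\int_0^1|Z|^2dt<\infty$.

The functional $g(\omega)=(\sigma\wedge1)\tilde g(\sigma^{-1}\omega+\omega^0)$
belongs to $\cG_1$. Since $f$ is positively homogeneous, the corresponding
claim has price $(\sigma\wedge1)\bar Y(0)$. A pricing algorithm thus
solves~\eqref{eq:abs} on $\cG_1$ with error $\eps/(\sigma\wedge1)$ and at the
same cost. The result follows from Theorem~\ref{thm:Z}.
\end{proof}

\section{Conclusion}\label{sec:con}

The complexity of a Lipschitz path-dependent FBSDE is governed by whether the
driver depends on the martingale integrand. If it does not, the optimal cost is
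$\eps^{-2}\exp(\Theta(\sqrt{\log(1/\eps)}))$. If it does, the optimal cost is
$\exp(\Theta(\log^2(1/\eps)/\log\log(1/\eps)))$, already for the drift control
of a single Brownian motion. In both cases a Picard method is optimal up to the
constant in the exponent, which we have not determined. These are worst-case
results for data accessed through evaluations. They show that a polynomial cost
guarantee for~\eqref{eq:abs} must use some structure of the payoff beyond
bounds on finitely many derivatives.

\end{document}
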